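\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\un}[1]{\langle #1\rangle}

\begin{document}
\title{Chaotic almost minimal diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the dichotomy in Furstenberg's $\times p,\times q$ theorem can hold for a single smooth diffeomorphism. Every closed connected manifold of dimension at least four with a fixed point free circle action carries a $C^\infty$ diffeomorphism whose periodic points are dense and whose proper closed invariant sets are all finite. The number of nonatomic ergodic measures can be any positive integer. These systems are not expansive, which answers a question of Cyr, Kra, and Schmieding. The same construction gives a minimal $C^\infty$ diffeomorphism of $\R^n$ for every odd $n\geq5$.
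\end{abstract}
\maketitle

\section{Furstenberg's dichotomy on manifolds}

Let $p,q\geq2$ be multiplicatively independent integers, acting by multiplication on $\T=\R/\Z$. The points with finite orbit are dense, and Furstenberg~\cite{Fu} proved that the circle is the only infinite closed invariant set. His conjecture that Lebesgue measure is the only nonatomic invariant probability measure is still open (see~\cite{Li,BJ}).

Cyr, Kra, and Schmieding~\cite{CKS} set out to find what lies behind this dichotomy. They call a faithful transitive action on a compact metric space \emph{chaotic almost minimal} (CAM) if its finite orbits are dense and its proper closed invariant sets are finite. They showed that one homeomorphism can be CAM, and that it can then have at least two nonatomic ergodic measures. Their examples are subshifts. Earlier, Downarowicz and Ye~\cite{DY} had constructed nonminimal transitive systems in which every point is transitive or periodic.

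The classical CAM systems, such as those of Furstenberg and Berend~\cite{Be}, are smooth actions on manifolds, and they need more than one generator. For a single map, the evidence in~\cite{CKS} points away from manifolds. It is shown there that neither an automorphism of a compact group nor an expansive homeomorphism of a locally connected space can be CAM, and it is asked whether every CAM system is expansive. A positive answer would mean that no homeomorphism of a manifold is CAM.

We show that such homeomorphisms exist, and that they can be smooth. Throughout, a circle action is called \emph{locally free} if it is smooth and has no fixed point.

\begin{theorem}\label{th:CAM}
Let $M$ be a closed connected manifold of dimension at least $4$ with a locally free circle action, and let $r\geq1$. There is a $C^\infty$ diffeomorphism $f$ of $M$ such that all of the following hold:
\begin{enumerate}
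\item The periodic points of $f$ are dense, and every proper closed $f$-invariant subset of $M$ is finite. Thus $(M,f)$ is CAM.
\item $f$ has exactly $r$ nonatomic ergodic probability measures.
\item $f$ has zero topological entropy and is not expansive.
\end{enumerate}
Moreover, $f$ can be chosen arbitrarily $C^\infty$-close to any given element of the circle action.
\end{theorem}

The theorem applies to all tori of dimension at least $4$ and to all spheres of odd dimension at least $5$. Taking $r\geq2$ shows that the CAM property does not force measure rigidity, even for smooth systems. Taking $r=1$ gives a single map satisfying the conclusions of both Furstenberg's theorem and his conjecture.

\begin{corollary}\label{cor:volume}
Every manifold as in Theorem~\ref{th:CAM} has a CAM homeomorphism whose only nonatomic invariant probability measure is normalized volume.
\end{corollary}

The periodic orbits in our construction are introduced one stage at a time. If we introduce only finitely many, we obtain minimal diffeomorphisms of open manifolds. Here and below, orbits are two-sided.

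\begin{theorem}\label{th:punctured}
Let $M$ be as in Theorem~\ref{th:CAM} and let $F\subset M$ be finite. There is a $C^\infty$ diffeomorphism of $M$ that fixes each point of $F$ and for which every other orbit is dense.
\end{theorem}

Removing one fixed point from an odd-dimensional sphere gives the following.

\begin{corollary}\label{cor:Rn}
For every odd $n\geq5$, there is a $C^\infty$ diffeomorphism of $\R^n$ all of whose orbits are dense. There is also one that fixes the origin and has all other orbits dense.
\end{corollary}

Such questions go back to Ulam~\cite[Problem 115]{Sc}. Le Calvez and Yoccoz~\cite{LY} proved that no finitely punctured $2$-sphere has a minimal homeomorphism, and orientation reversing minimal homeomorphisms of $\R^3$ are ruled out in~\cite{HLR}. We know of no earlier smooth example as in Corollary~\ref{cor:Rn}, and of no earlier CAM homeomorphism of a manifold.

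Our starting point is the approximation by conjugation method of Anosov and Katok~\cite{AK} (see also~\cite{FK}). Fathi and Herman~\cite{FH} used it to construct minimal diffeomorphisms on manifolds with a locally free circle action, and Windsor~\cite{Wi} used it to prescribe the number of ergodic measures of a minimal diffeomorphism. We also use the old device, due to Stepanoff, of slowing a flow until it stops at a point (see~\cite{Ox}).

These two ingredients conflict. The Anosov--Katok method needs periodic approximants, whereas a map with a stopped point has orbits that linger near it for arbitrarily long times. Our approximants are periodic only outside finitely many boxes, one for each stopped orbit. The next circle action is chosen to cross the boxes, so that no orbit stays trapped in one. The main point is that, after a small correction, the delay suffered in crossing a box is a coboundary except near one $2$-torus of orbits. In dimension at least $4$, a neighborhood of this torus can be put into a box again, and so the procedure can be repeated indefinitely.

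The approximants are described in Section~\ref{sec:models} and the inductive step is carried out in Section~\ref{sec:step}. The theorems are proved in Section~\ref{sec:limit}. Our results do not bear on Furstenberg's conjecture itself, and some further limitations are recorded as questions in Section~\ref{sec:further}.

\section{Stopped orbits and models}\label{sec:models}

\subsection{General definitions and notation}
From now on $M$ is as in Theorem~\ref{th:CAM} and $m=\dim M\geq4$. Maps, functions, and vector fields are $C^\infty$ unless we say otherwise. Dividing by the kernel, we assume that the circle action is effective. Then the free orbits form an open dense set, and the stabilizers have only finitely many orders. A positive integer is \emph{admissible} if it is coprime to all of these orders.

We write $\CM(f)$ for the set of $f$-invariant Borel probability measures and $\un{P}$ for the uniform measure on a finite set $P$. Fix a metric $d$ for the weak* topology on probability measures that comes from a norm. We often use the following fact: if $f_k\to f$ uniformly and $\mu_k\in\CM(f_k)$, then every limit point of $(\mu_k)$ lies in $\CM(f)$.

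The flow of a vector field $X$ is written $\exp(tX)$.

\begin{lemma}\label{lem:time}
Let $X$ be a vector field on a compact manifold, tangent to the boundary, such that $\exp(LX)=\id$ for some $L>0$.
\begin{enumerate}
\item If $\varphi$ has integral zero along every orbit, then $\varphi=XG$, where
\[
G=\frac1L\int_0^L t\,\varphi\circ\exp(tX)\,dt.
\]
\item If $1+XS>0$, then $K(x)=\exp(S(x)X)(x)$ is a diffeomorphism that is isotopic to the identity and preserves every orbit. It carries a vector field $vX$ to $v'X$, where $v'\circ K=(1+XS)v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement, integrate by parts. For the second, note that in the time parameter of an orbit, $K$ is the degree one circle map $t\mapsto t+S$, whose derivative is $1+XS$. So $K$ is bijective and acts on $vX$ as stated. Its Jacobian at $x$ is that of $\exp(S(x)X)$ multiplied by $1+XS(x)$, so it is a diffeomorphism. Replacing $S$ by $\tau S$ with $0\leq\tau\leq1$ gives the isotopy.
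\end{proof}

\subsection{Stopped orbits}

\begin{definition}
A periodic orbit of a diffeomorphism $f$, of period $k$, is \emph{stopped} if at each of its points $x$ we have $Df^k(x)=\id$, and there is a function $\xi$ defined near $x$ such that $\xi\circ f^k-\xi$ has positive definite Hessian at $x$.
\end{definition}

The next lemma is what lets information pass from the approximants to the limit.

\begin{lemma}\label{lem:stable}
Let $P$ be a finite union of stopped orbits of $f$, and let $U$ be an open set that meets every $f$-orbit outside $P$. If $g$ is sufficiently $C^2$-close to $f$ and has the same $1$-jet as $f$ at each point of $P$, then $U$ meets every $g$-orbit outside $P$.
\end{lemma}

\begin{proof}
Let $x\in P$ have period $k$ and let $\xi$ be as in the definition. The function $\xi\circ g^k-\xi$ and its differential vanish at $x$. For $g$ close to $f$, it is strictly convex on a coordinate ball around $x$ that does not depend on $g$. Hence it is positive on that ball except at $x$.

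Let $L(g)$ be the compact invariant set of points whose $g$-orbit avoids $U$. Since $L(f)\subset P$, compactness shows that $L(g)$ lies in an arbitrarily small neighborhood of $P$ once $g$ is close to $f$. The part $L_x$ of $L(g)$ near $x$ is then compact and satisfies $g^kL_x=L_x$. Suppose it is nonempty. A point of $L_x$ maximizing $\xi$ must be $x$. The $g^k$-preimage of a point minimizing $\xi$ must also be $x$. So $\xi$ is constant on $L_x$, and therefore $L_x=\{x\}$.
\end{proof}

\subsection{Models}\label{sec:def-model}
Let $R$ be a circle action on $M$ that is conjugate to the given one. Let $p/q$ be a fraction in lowest terms with $q$ admissible. The rotation $\rho=R_{p/q}$ generates the group $C_q=\{R_{i/q}:i\in\Z\}$, which acts freely. Write
\[
\pi\colon M\to N=M/C_q
\]
for the quotient map, and let $Y$ be the generator of the induced circle action on $N$, normalized to have period $1$. We identify functions and vector fields on $N$ with their lifts to $M$, so that $R_t=\exp(qtY)$.

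A diffeomorphism $h$ of $N$ that is isotopic to the identity has a lift commuting with $C_q$. Consequently $h_*Y$ comes from another circle action on $M$, conjugate to $R$, \emph{with the same rotations $R_{i/q}$}. We use this freedom repeatedly.

A \emph{system of boxes} is a finite, possibly empty, family of embedded sets
\[
B_j=A_j\times[0,1]\times\T\subset N,\qquad\text{with coordinates }(a,u,\theta),
\]
where $A_j$ is a compact connected $(m-2)$-manifold with nonempty boundary (corners are allowed). We require that:
\begin{itemize}
\item on each box, $Y$ is a positive constant multiple of $\partial_u$;
\item every $Y$-orbit that meets a box is free, and it meets $\bigcup_jB_j$ in a single segment $\{a\}\times[0,1]\times\{\theta\}$.
\end{itemize}
We call $Z_j=\pi^{-1}(B_j)$ a \emph{zone}. Let $V_j$ be the vector field $\partial_\theta$ on $Z_j$. The map $\exp(V_j)$ commutes with $C_q$ and covers the identity of the connected set $B_j$, so it is the restriction of an element of $C_q$. Hence there is $\sigma_j\in C_q$ with
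\begin{equation}\label{eq:sigma}
\rho=\sigma_j\circ\exp(V_j)\quad\text{on }Z_j.
\end{equation}

\begin{definition}\label{def:model}
A \emph{model} consists of $R$, $p/q$, a system of boxes, and $\sigma_j$-invariant functions $w_j\colon Z_j\to[0,\infty)$. We require that $w_j=1$ near $\partial Z_j$, that the zero set of $w_j$ is a single $\sigma_j$-orbit $P_j$, and that the Hessian of $w_j$ is positive definite on $P_j$. The \emph{map of the model} is
\[
f=\begin{cases}
\sigma_j\circ\exp(w_jV_j)&\text{on }Z_j,\\
\rho&\text{outside the zones}.
\end{cases}
\]
\end{definition}

By~\eqref{eq:sigma}, $f$ is a diffeomorphism. Models can be transported by diffeomorphisms of $M$, so every smooth conjugate of the map of a model is again the map of a model.

\begin{lemma}\label{lem:stopped}
Each $P_j$ is a stopped orbit of $f$, and at the points of $P_j$ the maps $f$ and $\sigma_j$ have the same $1$-jet.
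\end{lemma}

\begin{proof}
The field $w_jV_j$ vanishes to second order at each $x\in P_j$, so its flow fixes $x$ with derivative $\id$. This gives the statement about jets. If $k$ is the order of $\sigma_j$, then $P_j$ has period $k$ and $f^k=\exp(kw_jV_j)$ on $Z_j$. Choose $\xi$ with $V_j\xi(x)=1$. Then
\[
\xi\circ f^k-\xi=\int_0^k(w_j\,V_j\xi)\circ\exp(tw_jV_j)\,dt,
\]
and the Hessian of this function at $x$ is $k$ times that of $w_j$.
\end{proof}

\subsection{Spreading the orbits}
The following is a version, relative to the boxes, of a step in the argument of Fathi and Herman~\cite{FH}.

\begin{lemma}\label{lem:spread}
Let $W_0,\dots,W_r\subset N$ be nonempty open sets disjoint from the boxes. There is a diffeomorphism $h$ of $N$, isotopic to the identity and equal to the identity near the boxes, such that every orbit of $h_*Y$ meets every $W_i$.
\end{lemma}

\begin{proof}
Fix a $Y$-invariant Riemannian metric. For small $s>0$, take a maximal family of orbits at mutual distance at least $s$. The $s$-neighborhood of an orbit has volume comparable to $s^{m-1}$, uniformly over all orbits. So there is a constant $c$, independent of $s$, such that each member of the family has at most $c$ members within distance $2s$, itself included.

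Every orbit contains an arc outside the boxes. By compactness, there is $s_0>0$ such that every orbit contains $(r+1)c$ points at distance at least $s_0$ from one another and from the boxes. Take $s<s_0/4$. On each orbit of the family, choose $r+1$ of these points, one at a time, so that the closed $s$-balls around all the chosen points are disjoint. This is possible because at each step fewer than $(r+1)c$ earlier choices are relevant, and each of them excludes at most one candidate.

Label the balls on each orbit by $0,\dots,r$. By maximality of the family, every $Y$-orbit meets a ball with each label. The boxes have connected boundaries, so their complement is a connected manifold. A compactly supported isotopy of this complement therefore moves all the balls labeled $i$ into $W_i$, simultaneously for all $i$.
\end{proof}

\section{The inductive step}\label{sec:step}

\subsection{Statement}
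\begin{proposition}\label{prop:step}
Let $f$ be the map of a model with denominator $q$, stopped orbits $P_1,\dots,P_J$, and union of zones $Z$. Let $Q_1,\dots,Q_r$ be $f$-orbits outside $Z$. Let $U$ be an open set with $U\not\subset Z$, and let $U'$ be any nonempty open set. Given $l\geq0$, $\varepsilon>0$, and a $C^\infty$ neighborhood $\CU$ of $f$, there is a model with map $f'\in\CU$, denominator $q'\geq2q$, and union of zones $Z'$, and there are $f'$-orbits $Q_1',\dots,Q_r'$ outside $Z'$, such that:
\begin{enumerate}[label=(\roman*)]
\item\label{it:per} The stopped orbits of the new model are $P_1,\dots,P_J$ and $l$ new ones. On $P_1,\dots,P_J$, the maps $f'$ and $f$ have the same $1$-jet. Each new stopped orbit $P$ has $q$ points and satisfies $d(\un{P},\un{Q_1})<\varepsilon$.
\item\label{it:meet} Every other orbit of $f'$ meets $U$.
\item\label{it:thin} $U'\not\subset Z'$.
\item\label{it:marked} $d(\un{Q_i'},\un{Q_i})<\varepsilon$ for $1\leq i\leq r$.
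\item\label{it:meas} Every $\mu\in\CM(f')$ is at distance less than $\varepsilon$ from the convex hull of $\un{P_1},\dots,\un{P_J},\un{Q_1},\dots,\un{Q_r}$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. We construct $f'$ from a parameter $\eta>0$, in such a way that $f'\to f$ in $C^\infty$ as $\eta\to0$. We then show that all the conclusions hold for small $\eta$.

Two choices do not depend on $\eta$. First, fix an open ball $U^\circ$ whose closure lies in $U\setminus Z$, and set $W_0=\pi(U^\circ)$. Second, for each $j$ fix a function $b_j(u)\geq0$, not identically zero and compactly supported in $(0,1)$, such that $w_j=1$ wherever $b_j(u)\neq0$. This is possible because $w_j=1$ near the face $u=1$.

Each $\pi(Q_i)$ is a single point of $N$. Let $W_i$ be the open ball of radius $\eta$ around it, and set $W=W_1\cup\dots\cup W_r$. We take $\eta$ small enough that $W$ is disjoint from the boxes.

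\subsection{The new circle action}\label{sec:action}

\subsubsection{Its orbits}
Replacing $Y$ by the field $h_*Y$ of Lemma~\ref{lem:spread} gives another model with the same boxes and the same map $f$. So we may assume that every $Y$-orbit meets each of $W_0,\dots,W_r$.

Let $\Omega_j\subset N$ be the union of the orbits that meet $B_j$. These compact sets are disjoint and have nonempty boundaries, so they do not cover $N$. Choose distinct free orbits $\gamma_1,\dots,\gamma_{r+l}$ outside them. For $1\leq i\leq l$, choose a closed invariant tubular neighborhood $E_i$ of $\gamma_{r+i}$ consisting of free orbits. We take the tubes $E_i$ disjoint from each other, from the $\Omega_j$, and from $\gamma_1,\dots,\gamma_r$.

Since $\sigma_j\in C_q$, the set $\pi(P_j)$ is a single point of $B_j$. Let $a_j$ be its $a$-coordinate. Choose a closed ball $D_j$ around $a_j$ in the interior of $A_j$, and let $\Omega_j^0$ be the union of the orbits that cross $B_j$ with $a\in D_j$. As the $D_j$ and $E_i$ shrink, the sets $\Omega_j^0$ and $E_i$ shrink to $2$-tori and circles. We can therefore arrange that
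\begin{equation}\label{eq:thin}
\pi(U')\not\subset\bigcup_j\Omega_j^0\cup\bigcup_iE_i.
\end{equation}

Finally, choose functions $\chi_j\colon A_j\to[0,1]$ that equal $1$ near $a_j$ and are supported in the interior of $D_j$. Choose functions $v_i\colon E_i\to[0,1]$ with a single zero, at which the Hessian is positive definite, such that $1-v_i$ has compact support in $W_1\cap\operatorname{int}E_i$.

\subsubsection{The delay in a box}
On $Z_j$, set
\[
g_j=(1-\chi_j)\Bigl(\frac1{w_j}-1\Bigr).
\]
This function is smooth, because $\chi_j=1$ near $P_j$. It is $\sigma_j$-invariant and vanishes near $\partial Z_j$. The function $1+g_j=\chi_j+(1-\chi_j)/w_j$ has a positive lower bound that is independent of $\chi_j$.

The flow of $V_j$ is periodic. Let $\bar g_j$ be the average of $g_j$ along it. By~\eqref{eq:sigma}, $\bar g_j$ is $\rho$-invariant, and so it is a function of $(a,u)$. By Lemma~\ref{lem:time}, there is a $\sigma_j$-invariant function $G_j$, vanishing near $\partial Z_j$, with
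\begin{equation}\label{eq:G}
V_jG_j=g_j-\bar g_j.
\end{equation}

For a large constant $\Lambda$, define
\[
\lambda_j(a)=\frac{\int_0^1\bar g_j(a,u)\,du}{\int_0^1b_j(1+\Lambda b_j)\,du}.
\]
Since $\bar g_jb_j=0$, we have
\begin{equation}\label{eq:mean}
\int_0^1(\bar g_j-\lambda_jb_j)(1+\Lambda b_j)\,du=0\quad\text{for all }a\in A_j.
\end{equation}
As $\Lambda\to\infty$, $\lambda_j\to0$ in $C^\infty$. Let $f_\Lambda$ be the map obtained from $f$ by replacing each $w_j$ by $w_j/(1-w_j\lambda_jb_j)$. Fix $\Lambda$ so large that each $\lambda_jb_j$ is within $\eta$ of $0$ and $f_\Lambda$ is within $\eta$ of $f$. Here and below, such distances are measured in fixed metrics for the $C^\infty$ topologies.

\subsubsection{Its time parameter}
For a function $\varphi$ on $N$, write
\[
I\varphi=\int_0^1\varphi\circ\exp(tY)\,dt.
\]
Choose a positive function $\omega_0$ on $N$ that equals $1+\Lambda b_j(u)$ on each $B_j$, and choose $\tau>0$ with $\tau I\omega_0<\eta$. Every orbit meets $W_i$, so for $1\leq i\leq r$ there is $\beta_i\geq0$ with compact support in $W_i$ and $I\beta_i=1$. Let $\kappa_1,\dots,\kappa_r$ be a $Y$-invariant partition of unity with $\kappa_i=1$ on $\gamma_i$. Set
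\[
\omega=\tau\omega_0+(1-\tau I\omega_0)\sum_{i=1}^r\kappa_i\beta_i,\qquad Y'=\frac{1}{\omega}\,Y.
\]
Then $I\omega=1$, so Lemma~\ref{lem:time} gives $S$ with $YS=\omega-1$, and the associated diffeomorphism carries $Y'$ to $Y$. Hence $Y'$ has period $1$, and it comes from a circle action $R'$ on $M$ with the same rotations $R_{i/q}$. It has the same orbits as $Y$, and it has two further properties.
\begin{enumerate}[label=(Y\arabic*)]
\item\label{Y1} On $B_j$, the field $Y'$ is a positive constant multiple of $(1+\Lambda b_j(u))^{-1}\partial_u$.
\item\label{Y2} In one period, each $Y'$-orbit spends time less than $\eta$ outside the compact set $\bigcup_i\operatorname{supp}\beta_i\subset W$. The orbit $\gamma_i$, for $i\leq r$, spends time less than $\eta$ outside $\operatorname{supp}\beta_i\subset W_i$.
\end{enumerate}
By~\ref{Y1} and~\eqref{eq:mean}, the function $\bar g_j-\lambda_jb_j$ has integral zero along each $Y'$-segment in $B_j$. So there is a function $H_j(a,u)$, vanishing near $\partial B_j$, with
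\begin{equation}\label{eq:H}
Y'H_j=\bar g_j-\lambda_jb_j.
\end{equation}

\subsection{The perturbation}
Flowing the face $u=0$ of $B_j$ by $Y'$ gives coordinates
\[
(a,\theta,s)\in A_j\times\T\times\T\quad\text{on }\Omega_j,\qquad Y'=\partial_s.
\]
By~\ref{Y1}, on $B_j$ the coordinates $a$ and $\theta$ are the original ones and $s$ is a function of $u$. Thus $V_j=\partial_\theta$ extends to $\pi^{-1}(\Omega_j)$, where it commutes with $Y'$. By connectedness of $\Omega_j$, the identity~\eqref{eq:sigma} holds there as well. We extend $w_j$ to $\pi^{-1}(\Omega_j)$ by $1$, and we extend $g_j$, $G_j$, $H_j$, and $\lambda_jb_j$ by $0$.

Let $n\geq2$ be a large admissible multiple of $q$, and set
\[
\delta=\frac1n,\qquad q'=qn,\qquad\rho'=\rho\circ\exp(\delta Y')=R'_{(pn+1)/q'}.
\]
The last fraction is in lowest terms, because every prime factor of $q'$ divides $n$. On $\pi^{-1}(\Omega_j)$, define
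\[
V_j'=V_j+\delta Y',\qquad e_j=\delta\,Y'G_j-\lambda_jb_j,\qquad\widetilde w_j=\frac{w_j}{1+w_je_j}.
\]
The flow of $V_j'$ is periodic, and $\rho'=\sigma_j\circ\exp(V_j')$. The functions $e_j$ and $\widetilde w_j$ are $\sigma_j$-invariant. Outside a compact subset of the interior of $Z_j$, which does not depend on $\eta$, we have $e_j=0$ and $\widetilde w_j=1$. We define
\begin{equation}\label{eq:fprime}
f'=\begin{cases}
\sigma_j\circ\exp(\widetilde w_jV_j')&\text{on }\pi^{-1}(\Omega_j),\\
\rho\circ\exp(\delta v_iY')&\text{on }\pi^{-1}(E_i),\\
\rho'&\text{elsewhere}.
\end{cases}
\end{equation}
The first two formulas agree with $\rho'$ near the boundaries of their domains, so $f'$ is a diffeomorphism.

With all earlier choices fixed, as $n\to\infty$ we have $\delta Y'\to0$, $e_j\to-\lambda_jb_j$, and $f'\to f_\Lambda$, all in $C^\infty$. We choose $n$ last, so large that these three limits are attained to within $\eta$. (Further lower bounds on $n$ appear in Section~\ref{sec:orbits}.) Therefore
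\begin{equation}\label{eq:conv}
f'\to f,\qquad\delta Y'\to0,\qquad e_j\to0\qquad\text{in }C^\infty\text{ as }\eta\to0.
\end{equation}
In particular, for small $\eta$ the functions $1+w_je_j$ and $1+g_j+e_j$ are positive.

\subsection{The perturbation is the map of a model}

\subsubsection{Removing the delay away from the stopped orbit}
Set $S_j=G_j+nH_j$. Since $V_jH_j=0$, equations~\eqref{eq:G} and~\eqref{eq:H} give
\begin{equation}\label{eq:cobound}
V_j'S_j=(g_j-\bar g_j)+\delta\,Y'G_j+(\bar g_j-\lambda_jb_j)=g_j+e_j.
\end{equation}
Define $K(x)=\exp(S_j(x)V_j')(x)$ on $\pi^{-1}(\Omega_j)$, and let $K$ be the identity elsewhere. By Lemma~\ref{lem:time}, $K$ is a diffeomorphism of $M$. On $\pi^{-1}(\Omega_j)$ it commutes with $\sigma_j$ and preserves the coordinate $a$, and the map $F=Kf'K^{-1}$ is given by
\[
F=\sigma_j\circ\exp(w_j'V_j'),\qquad w_j'\circ K=(1+g_j+e_j)\,\widetilde w_j.
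\]
Wherever $\chi_j(a)=0$, we have
\[
1+g_j+e_j=\frac1{w_j}+e_j=\frac1{\widetilde w_j},
\]
and so $w_j'=1$ there. The function $w_j'$ is nonnegative and $\sigma_j$-invariant. Its zero set is $K(P_j)$, and its Hessian there is positive definite.

Thus $F=\rho'$ outside the preimages of the sets $\Omega_j^0$ and $E_i$. To exhibit a model for $F$, it remains to put the regions where $F\neq\rho'$ into boxes.

Let $N'=M/\langle\rho'\rangle$. This is the quotient of $N$ by $\exp(\delta Y')$, and the normalized generator of its circle action is $Y''=\delta Y'$. We replace $Y''$ by $\Phi^*Y''$, where $\Phi$ is a diffeomorphism of $N'$ that is isotopic to the identity. As noted in Section~\ref{sec:def-model}, this does not change $\rho'$. The isotopy is supported in the interiors of the images of the disjoint sets $\Omega_j^0$ and $E_i$, and we define it separately in each.

\subsubsection{Boxes for the old stopped orbits}
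The image of $\Omega_j^0$ in $N'$ is $D_j\times\T\times\T$, with coordinates $a$, $\theta$, and $s'=ns-\theta$. In these coordinates,
\[
V_j'=\partial_\theta,\qquad Y''=\partial_{s'}.
\]
Since $m\geq4$, we can identify $D_j$ with the unit ball in $\C\times\R^{m-4}$ and write $a=(z,y)$. Let
\[
A=\bigl\{\tfrac14\leq|z|\leq\tfrac12,\ |y|\leq\tfrac14\bigr\},\qquad
B=\Bigl\{(a,\theta,s'):a\in A,\ \Bigl|s'-\frac{\arg z}{2\pi}\Bigr|\leq\tfrac14\Bigr\}.
\]
With coordinates $a$, $u=\frac12+2\bigl(s'-\frac{\arg z}{2\pi}\bigr)$, and $\theta$, the set $B$ is a box for $Y''$, and its field $\partial_\theta$ is $V_j'$.

Let $\varphi_{s'}$ be a compactly supported diffeomorphism of the interior of $D_j$ that first contracts a neighborhood of $\operatorname{supp}\chi_j$ into a tiny ball around $0$, and then translates this ball by $(\frac38e^{2\pi is'},0)$. Using flows of cut off vector fields, we can take it to depend smoothly on $s'\in\T$, in such a way that
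\[
\Phi(a,\theta,s')=(\varphi_{s'}(a),\theta,s')
\]
is isotopic to the identity with compact support. This map preserves $\partial_\theta$, and it sends $\operatorname{supp}\chi_j\times\T\times\T$ into the interior of $B$. Hence $\Phi^{-1}(B)$ is a box for $\Phi^*Y''$ whose field $\partial_\theta$ is $V_j'$, and $w_j'=1$ near its boundary and outside it. Since $\rho'=\sigma_j\circ\exp(V_j')$, the map $F$ has the form required by Definition~\ref{def:model} on the corresponding zone.

\subsubsection{Boxes for the new stopped orbits}
The image of $E_i$ in $N'$ is $D\times\T$, where $D$ is a closed $(m-1)$-ball and $Y''=\partial_{s'}$ is tangent to the factor $\T$. On $\pi^{-1}(E_i)$ we have
\[
\rho'=\rho\circ\exp(Y''),\qquad F=\rho\circ\exp(v_iY'').
\]
The function $v_i$ is $\rho$-invariant and its zero set is a single $\rho$-orbit. So we need a box whose field $\partial_\theta$ is $Y''$, and whose interior contains the image of the support of $1-v_i$.

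Let $A$ be a closed round $(m-2)$-ball. Choose embeddings $\iota\colon A\times[0,1]\to\operatorname{int}D$ and $\zeta\colon A\times\T\to\operatorname{int}D$, with the image of $\iota$ large enough that $1-v_i$ is supported over its interior. Consider the two embeddings of $A\times[0,1]\times\T$ into $D\times\T$ given by
\[
\Psi_0(a,u,\theta)=(\iota(a,u),\theta),\qquad\Psi_1(a,u,\theta)=(\zeta(a,\theta),\theta+u/2).
\]
The first carries $\partial_\theta$ to $Y''$. The second carries $2\partial_u$ to $Y''$ and parametrizes a box for $Y''$. It thus suffices to find $\Phi$, isotopic to the identity with compact support, such that $\Phi\circ\Psi_0=\Psi_1$. The image of $\Psi_0$ is then the desired box for $\Phi^*Y''$.

The two core circles, given by $a=0$ and $u=\frac12$, are graphs over $\T$, and they are isotopic through graphs. The normal bundle of such a graph is identified with the tangent space $\R^{m-1}$ of $D$. Under this identification, $\Psi_0$ induces a constant framing, and $\Psi_1$ induces the framing
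\[
\theta\mapsto\bigl(\partial_a\zeta(0,\theta),\,-\tfrac12\partial_\theta\zeta(0,\theta)\bigr)\in\mathrm{GL}_{m-1}(\R).
\]
For $m\geq4$, the map $\pi_1(\mathrm{SO}(m-2))\to\pi_1(\mathrm{SO}(m-1))$ is onto. So after precomposing $\zeta$ with a suitable loop of orthogonal maps of $A$, the two framings are homotopic. The existence of $\Phi$ now follows from the uniqueness of tubular neighborhoods and the isotopy extension theorem~\cite[Chapters 4 and 8]{Hi}.

\subsubsection{Conclusion}
We have built a model whose map is $F$. Transporting it by $K^{-1}$ gives a model whose map is $f'$. Its zones lie in the preimages of the sets $\Omega_j^0$ and $E_i$, since these preimages are $K$-invariant. So~\ref{it:thin} follows from~\eqref{eq:thin}.

The stopped orbits of this model are $P_1,\dots,P_J$ and the zero sets of the $v_i$. By~\eqref{eq:fprime}, $f'$ has the same $1$-jet on $P_j$ as $\sigma_j$, and hence as $f$. Each new stopped orbit is a $\rho$-orbit lying over a point of $W_1$, so its measure tends to $\un{Q_1}$ as $\eta\to0$. This proves~\ref{it:per}.

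\subsection{Orbits and invariant measures of the perturbation}\label{sec:orbits}

\subsubsection{The projected orbits}
Consider an $f'$-orbit that is not one of the stopped orbits, and project it to $N$.

Outside the sets $\Omega_j$, the projection moves along a single $Y'$-orbit in steps of $Y'$-time at most $\delta$. The steps are exactly $\delta$, except near the support of some $1-v_i$. The projection runs through the whole $Y'$-orbit, apart from one point if that orbit contains the zero of a $v_i$.

On $\pi^{-1}(\Omega_j)$, write $f'(x)=\sigma_j\circ\exp(t(x)V_j')(x)$, where
\[
t(x)=\int_0^1\widetilde w_j\bigl(\exp(t'\widetilde w_jV_j')(x)\bigr)\,dt'.
\]
One step of the projection is then
\begin{equation}\label{eq:onestep}
(a,\theta,s)\mapsto\bigl(a,\ \theta+t(x),\ s+\delta\,t(x)\bigr).
\end{equation}
For small $\eta$ we have $t(x)=1$ outside $Z_j$. So while the projection is outside $B_j$, it follows a single $Y'$-orbit in steps of exactly $\delta$. By~\eqref{eq:conv}, as $\eta\to0$ the function $t$ converges uniformly on $Z_j$ to a continuous function that is positive off $P_j$.

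A nonconstant flow line of $\widetilde w_jV_j'$ is either closed or an arc with both ends in $P_j$. All points of $P_j$ have the same projection, so along such an arc $s$ increases by a positive integer. In either case, the projected orbit makes at least one complete excursion, from the face $u=1$ of $B_j$ around to the face $u=0$.

\subsubsection{Proof of~\ref{it:meet}}
By compactness, every $Y'$-orbit contains an arc in $W_0$ of some fixed positive $Y'$-length, and $W_0$ is disjoint from the boxes. By the description above, once $n$ is large every orbit that is not stopped contains a point $x$ with $\pi(x)\in W_0$. Then $f^i(x)=\rho^i(x)\in U^\circ$ for some $0\leq i<q$. Since $f'\to f$ and the closure of $U^\circ$ lies in $U$, for small $\eta$ we have $(f')^i(x)\in U$.

\subsubsection{A counting estimate}
Call a portion of a projected orbit a \emph{circuit} if it goes once around its $Y'$-orbit or, in $\Omega_j$, if it runs from one entry into $B_j$ to the next. We claim that for large $n$:
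\begin{equation}\label{eq:count}
\text{in each circuit, at most $2\eta n$ steps start outside $W$ and outside the boxes.}
\end{equation}
To see this, take a continuous $\psi\colon N\to[0,1]$ that vanishes on the supports of the $\beta_i$ and equals $1$ outside $W$. By~\ref{Y2}, its integral over one period of any $Y'$-orbit is less than $\eta$. For large $n$, all its Riemann sums of mesh at most $\delta$ are therefore less than $2\eta$, uniformly over all orbits. The steps counted in~\eqref{eq:count} lie on one $Y'$-orbit, have length $\delta$, and start where $\psi=1$. The claim follows.

\subsubsection{Proof of~\ref{it:marked}}
Let $Q_i'$ be an $f'$-orbit lying over $\gamma_i$. It lies outside $Z'$ and projects to $n$ equally spaced points of $\gamma_i$. By~\ref{Y2} and the same Riemann sum argument, for large $n$ a proportion at least $1-2\eta$ of these points lie in $W_i$. So as $\eta\to0$, every limit of $\un{Q_i'}$ is an $f$-invariant measure supported on $Q_i$, and therefore equals $\un{Q_i}$.

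\subsubsection{Proof of~\ref{it:meas}}
Let $Q=\bigcup_jP_j\cup\bigcup_iQ_i$ and let $O$ be an open neighborhood of $Q$. For small $\eta$ we have $\pi^{-1}(W)\subset O$. There are also constants $c,C>0$, independent of $\eta$, such that $t\leq C$ everywhere and $t\geq c$ outside $O$.

Consider any forward $f'$-orbit. If it converges to a stopped orbit, then it eventually stays in $O$. Otherwise it makes infinitely many circuits.

Outside the sets $\Omega_j$, a circuit has at least $n-1$ steps, and by~\eqref{eq:count} at most $2\eta n$ of them start outside $O$. In $\Omega_j$, a circuit has at least $n/C-1$ steps, by~\eqref{eq:onestep}. By~\ref{Y2}, the box $B_j$ has $s$-length less than $\eta$. Hence at most $\eta n/c+1$ of these steps start in $Z_j\setminus O$, and at most $2\eta n$ others start outside $O$.

Taking $n\geq1/\eta$, we conclude that every forward orbit visits $M\setminus O$ with upper frequency at most $C'\eta$, where $C'$ depends on $O$ but not on $\eta$. By the ergodic theorem, $\mu(M\setminus O)\leq C'\eta$ for every $\mu\in\CM(f')$. So as $\eta\to0$, every limit of $f'$-invariant measures is an $f$-invariant measure supported on $Q$. These measures form exactly the convex hull in~\ref{it:meas}, and so~\ref{it:meas} holds for small $\eta$. This completes the proof of Proposition~\ref{prop:step}.\qed

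\section{Existence of a smooth CAM system}\label{sec:limit}

\subsection{Construction of the diffeomorphism}
Fix a countable base $U_1,U_2,\dots$ of nonempty open subsets of $M$, a Riemannian metric, and a complete metric on $\mathrm{Diff}^\infty(M)$.

Fractions with admissible denominator are dense in $\T$. So we can start from a model with no boxes whose map $f_0$ is as close as we like to a given element of the circle action. Let $\CU_0$ be any open neighborhood of $f_0$, and let $Q_{0,1},\dots,Q_{0,r}$ be distinct $f_0$-orbits. Choose $\varepsilon_0>0$ so small that probability measures $\mu_1,\dots,\mu_r$ with $d(\mu_i,\un{Q_{0,i}})\leq2\varepsilon_0$ are always linearly independent.

Suppose that $f_{k-1}$ has been defined and that $U_k$ is not contained in the union of its zones. Apply Proposition~\ref{prop:step} with
\[
U=U_k,\quad U'=U_{k+1},\quad l=1,\quad\varepsilon=\varepsilon_{k-1},\quad\CU=\CU_{k-1}.
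\]
We obtain the map $f_k$ of a model with denominator $q_k\geq2^k$ and stopped orbits $P_1,\dots,P_k$. We also obtain orbits $Q_{k,1},\dots,Q_{k,r}$ outside its zones, each with $q_k$ points. Let $\CK_k$ be the convex hull of the measures $\un{P_j}$ with $j\leq k$ and the measures $\un{Q_{k,i}}$.

Choose $\varepsilon_k\leq\varepsilon_{k-1}/2$ and an open neighborhood $\CU_k$ of $f_k$, of diameter less than $2^{-k}$ and with closure in $\CU_{k-1}$, such that every $g\in\CU_k$ satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item\label{a} If $g$ has the same $1$-jet as $f_k$ on $P_1\cup\dots\cup P_k$, then every other $g$-orbit meets $U_k$.
\item\label{b} Every measure in $\CM(g)$ is within $\varepsilon_{k-1}$ of $\CK_{k-1}$.
\item\label{c} If $d(\mu,\un{Q_{k,i}})\leq2\varepsilon_k$ for some $i$, then all atoms of $\mu$ have mass less than $2/q_k$, and
\[
\int\log\|Dg^{q_k}\|\,d\mu<1.
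\]
\end{enumerate}
Condition~\ref{a} can be met by Proposition~\ref{prop:step}\ref{it:meet} together with Lemmas~\ref{lem:stable} and~\ref{lem:stopped}. Condition~\ref{b} can be met by Proposition~\ref{prop:step}\ref{it:meas} and compactness. For~\ref{c}, note that having an atom of mass at least $2/q_k$ is a closed condition, and that $f_k^{q_k}$ is the identity near $Q_{k,i}$.

The maps $f_k$ converge to a $C^\infty$ diffeomorphism $f$ that lies in every $\CU_k$. By Proposition~\ref{prop:step}\ref{it:per}, $f$ has the same $1$-jet as $f_k$ on $P_1\cup\dots\cup P_k$.

\begin{proposition}\label{prop:isCAM}
The system $(M,f)$ is CAM.
\end{proposition}

\begin{proof}
A proper closed invariant set misses some $U_k$. By~\ref{a}, it is contained in the finite set $P_1\cup\dots\cup P_k$. The $P_j$ are distinct periodic orbits, so the closure of their union is an infinite closed invariant set, and hence is all of $M$. Every point outside the countable set $\bigcup_jP_j$ has an orbit meeting every $U_k$. So $f$ is transitive, and in particular it has infinite order.
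\end{proof}

\subsection{Invariant measures on the system}
By Proposition~\ref{prop:step}\ref{it:marked}, for each $i$ the measures $\un{Q_{k,i}}$ converge to a measure $\nu_i\in\CM(f)$, and
\begin{equation}\label{eq:nu}
d(\nu_i,\un{Q_{k,i}})\leq2\varepsilon_k\quad\text{for all }k\geq0.
\end{equation}
By~\ref{c}, the $\nu_i$ are nonatomic. By the choice of $\varepsilon_0$, they are linearly independent.

\begin{proposition}\label{prop:measures}
The ergodic measures of $f$ are exactly $\nu_1,\dots,\nu_r$ and the measures $\un{P_j}$, $j\geq1$. All of them have zero entropy.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:step}\ref{it:per}, $\un{P_j}\to\nu_1$. Hence
\[
\mathcal E=\{\nu_1,\dots,\nu_r\}\cup\{\un{P_j}:j\geq1\}
\]
is a compact countable set, and its closed convex hull consists of the countable convex combinations of its elements. By~\ref{b} and~\eqref{eq:nu}, this hull is all of $\CM(f)$. So every ergodic measure belongs to $\mathcal E$.

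A convex combination of elements of $\mathcal E$ that equals $\nu_i$ cannot involve any $\un{P_j}$, because $\nu_i$ is nonatomic. By linear independence, it is then the trivial combination. Thus $\nu_i$ is an extreme point of $\CM(f)$, which means that it is ergodic.

By~\ref{c} and subadditivity, the top Lyapunov exponent of $\nu_i$ is at most $1/q_k$ for every $k$. Ruelle's inequality~\cite{Ru} then shows that $\nu_i$ has zero entropy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:CAM}]
The first two statements are contained in Propositions~\ref{prop:isCAM} and~\ref{prop:measures}, and $f$ lies in the arbitrary neighborhood $\CU_0$ of $f_0$. By the variational principle, $f$ has zero topological entropy. Fathi~\cite{Fa2} proved that an expansive homeomorphism of a compact metric space of positive dimension has positive entropy, and so $f$ is not expansive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
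Take $r=1$. Then $\nu_1$ is the only nonatomic invariant probability measure. Its support is an infinite closed invariant set, and so is all of $M$. By the Oxtoby--Ulam Theorem~\cite{OU} (see~\cite{Fa1} for manifolds), any two nonatomic Borel probability measures of full support on a closed connected manifold are related by a homeomorphism. Conjugate $f$ by a homeomorphism that takes $\nu_1$ to normalized volume.
\end{proof}

\subsection{Finitely many fixed points}
\begin{proof}[Proof of Theorem~\ref{th:punctured} and Corollary~\ref{cor:Rn}]
Run the same construction starting from $f_0=\id$, for which $q=1$. Take $l=|F|$ at the first stage and $l=0$ at all later stages. The stopped orbits are then $|F|$ fixed points. By~\ref{a}, applied to these orbits, every other orbit of the limit meets every $U_k$. Diffeomorphisms of $M$ act transitively on subsets of a given finite cardinality, so after a conjugation the fixed points are the points of $F$.

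For the corollary, take $M=S^n$ with the Hopf action and $|F|=1$ or $|F|=2$, and remove one point of $F$.
\end{proof}

\section{Further directions}\label{sec:further}

We close with some questions that the construction leaves open. The assumption $m\geq4$ is needed to put a neighborhood of a $2$-torus of orbits into a box, and again to match the framings around a new stopped orbit.

\begin{question}
Is there a CAM diffeomorphism of a closed $3$-manifold? Is there a minimal diffeomorphism of $\R^3$?
\end{question}

All of our stopped orbits have fixed point index zero. A manifold with nonzero Euler characteristic would require a different local model.

\begin{question}
Does every closed connected manifold of dimension at least $4$ carry a CAM diffeomorphism?
\end{question}

The conjugacy in Corollary~\ref{cor:volume} is only known to be continuous, and our examples all have zero entropy.

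\begin{question}
Can a CAM diffeomorphism preserve a smooth volume? Can it have positive entropy, or be real analytic?
\end{question}

\begin{thebibliography}{99}

\bibitem{AK} D.~V. Anosov and A.~B. Katok. New examples in smooth ergodic theory. Ergodic diffeomorphisms. \emph{Trans. Moscow Math. Soc.} 23 (1970), 1--35.

\bibitem{Be} D. Berend. Multi-invariant sets on tori. \emph{Trans. Amer. Math. Soc.} 280 (1983), 509--532.

\bibitem{BJ} P. Burton and K. Juschenko. Entropic rates from eigenfunction structure for $\times2\times3$. arXiv:2610.04745.

\bibitem{CKS} V. Cyr, B. Kra, and S. Schmieding. Chaotic almost minimal actions. arXiv:2404.15476.

\bibitem{DY} T. Downarowicz and X. Ye. When every point is either transitive or periodic. \emph{Colloq. Math.} 93 (2002), 137--150.

\bibitem{Fa1} A. Fathi. Structure of the group of homeomorphisms preserving a good measure on a compact manifold. \emph{Ann. Sci. \'Ecole Norm. Sup.} 13 (1980), 45--93.

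\bibitem{Fa2} A. Fathi. Expansiveness, hyperbolicity and Hausdorff dimension. \emph{Comm. Math. Phys.} 126 (1989), 249--262.

\bibitem{FH} A. Fathi and M. Herman. Existence de diff\'eomorphismes minimaux. \emph{Ast\'erisque} 49 (1977), 37--59.

\bibitem{FK} B. Fayad and A. Katok. Constructions in elliptic dynamics. \emph{Ergodic Theory Dynam. Systems} 24 (2004), 1477--1520.

\bibitem{Fu} H. Furstenberg. Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation. \emph{Math. Systems Theory} 1 (1967), 1--49.

\bibitem{HLR} L. Hern\'andez-Corbato, P. Le Calvez, and F.~R. Ruiz del Portal. About the homological discrete Conley index of isolated invariant acyclic continua. \emph{Geom. Topol.} 17 (2013), 2977--3026.

\bibitem{Hi} M.~W. Hirsch. \emph{Differential Topology}. Springer, 1976.

\bibitem{LY} P. Le Calvez and J.-C. Yoccoz. Un th\'eor\`eme d'indice pour les hom\'eomorphismes du plan au voisinage d'un point fixe. \emph{Ann. of Math.} 146 (1997), 241--293.

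\bibitem{Li} E. Lindenstrauss. Recent progress on rigidity properties of higher rank diagonalizable actions and applications. arXiv:2101.11114.

\bibitem{Sc} R.~D. Mauldin, editor. \emph{The Scottish Book}. Birkh\"auser, 1981.

\bibitem{Ox} J.~C. Oxtoby. Stepanoff flows on the torus. \emph{Proc. Amer. Math. Soc.} 4 (1953), 982--987.

\bibitem{OU} J.~C. Oxtoby and S.~M. Ulam. Measure-preserving homeomorphisms and metrical transitivity. \emph{Ann. of Math.} 42 (1941), 874--920.

\bibitem{Ru} D. Ruelle. An inequality for the entropy of differentiable maps. \emph{Bol. Soc. Brasil. Mat.} 9 (1978), 83--87.

\bibitem{Wi} A. Windsor. Minimal but not uniquely ergodic diffeomorphisms. In \emph{Smooth Ergodic Theory and its Applications}, Proc. Sympos. Pure Math. 69, Amer. Math. Soc., 2001, 809--824.

\end{thebibliography}
\end{document}
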